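\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Shamir's Problem throughout the process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r\ge 3$, let $n$ be a multiple of $r$, and let $H_m$ consist of the first $m$ edges of the random $r$-graph process on $n$ vertices. Kahn's hitting time theorem for Shamir's Problem can be read as saying that the matching number $\nu(H_m)$ and the fractional matching number $\nu^*(H_m)$ reach $n/r$ together. We show that they agree much earlier, and at every step.

\medskip\noindent
\textbf{Theorem.} \emph{If $m_0/n\to\infty$, then with probability tending to $1$,}
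\[
\nu(H_m)=\lfloor \nu^*(H_m)\rfloor\quad\text{\emph{for all} } m\ge m_0 .
\]
The hypothesis on $m_0$ is necessary. We also find where in the linear range the agreement begins. For large $r$, the gap $\nu^*-\nu$ falls from order $n$ to order $1$ at average degree $e^{r-1}+\frac12+O(e^{-r/3})$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

An \emph{$r$-graph} $H$ on $V=\{1,\dots,n\}$ is a collection of $r$-subsets of $V$, called edges. Its \emph{matching number} $\nu(H)$ is the largest number of disjoint edges. A \emph{fractional matching} is a nonnegative weighting of the edges with total weight at most $1$ at each vertex, and $\nu^*(H)$ is the largest total weight of one. Thus $\nu\le\lfloor\nu^*\rfloor\le n/r$. We fix $r\ge3$ and assume $r\mid n$. Let $A_1,A_2,\dots$ be a uniformly random ordering of $\binom Vr$, let $H_m=\{A_1,\dots,A_m\}$, and write $D=rm/n$ for the average degree of $H_m$.

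Shamir's Problem is to determine when $H_m$ acquires a perfect matching. Following early bounds of Schmidt and Shamir \cite{SS}, the order of magnitude of this time was found by Johansson, Kahn and Vu \cite{JKV} and its asymptotics by Kahn \cite{KahnA}, who then identified the time itself.

\begin{thm}[Kahn \cite{KahnH}]\label{Kahn}
If $T$ is the first $m$ for which $H_m$ has no isolated vertex, then w.h.p.\footnote{That is, with probability tending to $1$ as $n\to\infty$.} $H_T$ has a perfect matching.
\end{thm}

The theorem has since been carried to other spanning structures, including clique factors \cite{HKMP}, further graph factors \cite{BKMP} and loose Hamilton cycles \cite{LL}. Here we stay with matchings. Theorem~\ref{Kahn} explains the last increase of $\nu(H_m)$, and we ask about the earlier ones.

Krivelevich \cite{Kriv} proved that w.h.p.\ $\nu^*(H_T)=n/r$; see \cite{DK} for another proof. So Theorem~\ref{Kahn} says that $\nu$ and $\nu^*$ reach $n/r$ at the same moment. Our first result replaces that moment by the whole superlinear range.

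\begin{thm}\label{ThmA}
If $m_0/n\to\infty$, then w.h.p.\ $\nu(H_m)=\lfloor\nu^*(H_m)\rfloor$ for all $m\ge m_0$.
\end{thm}

In terms of hitting times: if $k_0\sim n/r$, then w.h.p., for \emph{every} integer $k\in[k_0,n/r]$, a matching of size $k$ appears exactly when a fractional matching of weight $k$ does. (Isolated vertices keep $\nu^*$ below $k_0$ until some superlinear time.) The case $k=n/r$ gives Theorem~\ref{Kahn}, which our proof does not use.

The hypothesis on $m_0$ cannot be weakened. For fixed $D>0$, the number of components that are loose triangles is asymptotically Poisson with positive mean. Each has $\nu=1$ and $\nu^*=3/2$, so two of them force $\lfloor\nu^*\rfloor>\nu$. Such accidents cost only a bounded amount, however, and the more serious question is when the gap $\nu^*-\nu$ stops being large.

\begin{thm}\label{ThmB}
There is an absolute constant $C$ for which the following hold, with
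\[
D_\pm=e^{r-1}+\tfrac12\pm Ce^{-r/3}.
\]
{\rm (a)} For every $r\ge3$, $D_0=D_0(n)\ge D_+$ and $k\ge1$,
\[
\pr\big(\lfloor\nu^*(H_m)\rfloor-\nu(H_m)\ge k\text{ for some }m\ge D_0n/r\big)\le \frac1{kD_0}+o(1).
\]
{\rm (b)} If $r\ge C$ and $D$ is fixed with $r^4\le D\le D_-$, then w.h.p.
\[
\nu^*(H_m)-\nu(H_m)\ge n/(rD^2).
\]
\end{thm}
\noindent
(Theorem~\ref{ThmA} is the case $k=1$, $D_0\to\infty$ of (a).)

So for large $r$ the transition is located up to an exponentially small additive error. We do not prove that for fixed $r$ it occurs at a single value of $D$. Also, $C$ is large, so for small $r$ part (a) gives only some constant degree beyond which the gap stays bounded.

\medskip\noindent
\emph{Constant degrees.} Cooper, Frieze, Molloy and Reed \cite{CFMR} used the second moment method to decide which random \emph{regular} hypergraphs have perfect matchings. For $H_m$, Lucibello and Ricci-Tersenghi \cite{LR} extended the leaf removal analysis of Karp and Sipser \cite{KS} to $D<e/(r-1)$, and made nonrigorous predictions beyond that point. The value $e^{r-1}+\frac12$ is approximately where the expected number of perfect matchings passes $1$. For that reason it also appears, as total average degree, in the work of Villani and Yang \cite{VY} on recovering a planted matching.

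\medskip
Like Theorem~\ref{Kahn}, our results are obtained from a counting statement. Write $\Phi(H)$ for the number of perfect matchings of $H$.

\begin{thm}\label{ThmC}
W.h.p.\ the following holds for all $m$ with $D_+\le D\le 2\log n$. If $S\sub V$ satisfies $r\mid |S|$ and $|S|\le n/D^6$, and $H_m-S$ has minimum degree at least $13$, then
\begin{equation}\label{count}
\Phi(H_m-S)\ge\big[(D-\tfrac12)e^{-(r-1)}\big]^{n/r}\exp\big[-nD^{-3/2}\log^7D\big].
\end{equation}
The same lower bound holds for the number of maximum matchings of $H_m$.
\end{thm}
\noindent
(At $m=T$ this recovers the counting theorem of \cite{KahnH}, with an explicit error in place of $e^{-o(n)}$.)

\medskip\noindent
\textbf{Usage}

We set $N=n/r$, so $m=DN$. For $X\sub V$, $H-X$ has vertex set $V\sm X$ and consists of the edges of $H$ that avoid $X$. The set of vertices covered by a set $M$ of edges is $V(M)$. A hypergraph \emph{has a cycle} if its vertex--edge incidence graph does.

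Logarithms are natural, $(x)_k=x(x-1)\cdots(x-k+1)$, and large numbers are treated as integers. Constants implied by $O(\cdot)$ are absolute, and $n$ is large in terms of $r$. We write $x\lesssim y$ if $x\le n^{c}y$ for some $c=c(r)$, and $x\approx y$ if $x\lesssim y\lesssim x$.

\section{Skeleton}\label{Skeleton}

This section reduces Theorems~\ref{ThmB}(a) and~\ref{ThmC} to four lemmas.

From now on the $A_i$ are \emph{independent} uniform $r$-sets, and edges with different indices count as different. W.h.p.\ there is no repetition among the first $4N\log n$ of them, and conditioned on this they have the original law. Each edge is also given an \emph{owner}, chosen uniformly from its vertices.

Say $m$ is \emph{in range} if $D_+\le D\le2\log n$. This is assumed until Section~\ref{Below}. Put
\[
\ell=\log D,\qquad \kappa=nD^{-3/2},\qquad L=\ell^8,\qquad a=24r^4 .
\]
By taking $C$ large we may assume that $D$ exceeds any given absolute constant. Since $r\le2\ell$, fixed powers of $r$ and $\ell$ are then smaller than fixed positive powers of $D$; we use this without comment.

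Define $\hat D$ by $(m)_N=(\hat DN)^N$, and let $s=\log\hat D-(r-1)$. As $\hat D$ is the geometric mean of $N$ equally spaced numbers in $(D-1,D]$,
\begin{equation}\label{Dhat}
\hat D=D-\tfrac12+O(1/D).
\end{equation}
Since $e^r\le eD$, this gives $\hat D-e^{r-1}\ge D^{-1/3}$, and so
\begin{equation}\label{s}
s\ge 1-e^{r-1}/\hat D\ge D^{-4/3}.
\end{equation}
We will see in \eqref{pi} that $\Phi_*:=\E\Phi(H_m)\approx e^{sN}$.

\medskip
Call an $r$-graph $G$ \emph{$\gamma$-sparse} if
\[
\sigma(X):=\sum_{A\in G}(|A\cap X|-1)^+\le\tfrac32|X|\qquad\text{whenever }|X|\le\gamma n .
\]
This property passes to subhypergraphs. Taking $|X|=2$ shows that no two vertices lie in more than three common edges.

Let $\Gamma(B)$ be the union of $B$ and all edges of $G$ meeting $B$. A vertex $v\notin B$ is \emph{threatened} by $B$ if it lies in at least $a$ edges $A$ for which $A\sm\{v\}$ meets $\Gamma(B)$. The set $B$ is \emph{closed} if it threatens no vertex, and its \emph{closure} is obtained by adding threatened vertices until none remain. The point of the definition is:
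\begin{equation}\label{closed}
\parbox{.82\textwidth}{if $B$ is closed and $B\sub X\sub\Gamma(B)$, then each vertex outside $X$ lies in fewer than $a$ edges meeting $X$.}
\end{equation}

\begin{lemma}\label{Lsparse}
Let $G$ be $\gamma$-sparse.

{\rm (a)} If $14|B|\le\gamma n$ and all vertices of $B$ have degree at least $13$, then $B$ is covered by a matching all of whose edges meet $B$.

{\rm (b)} Let $28k\le\gamma n$. Suppose $B$ is grown from $\emptyset$ one vertex at a time, and each new vertex is either one of at most $k$ ``seeds'' or is threatened by the set built so far. Then $B$ contains at most $24k/a$ non-seeds. In particular $|B|\le2k$.
\end{lemma}

Let $F$ consist of the first $2Ln$ edges of $H_m$, and $R$ of the next $2Ln$. A vertex is \emph{weak} if it owns fewer than $L$ edges of $F$ or fewer than $L$ edges of $R$.

\begin{lemma}\label{Lgeneric}
W.h.p., for all $m$ in range, $H_m$ is $D^{-5}$-sparse, $F$ is $D^{-1}$-sparse, and at most $n/D^7$ vertices are weak.
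\end{lemma}

Call $S\sub V$ \emph{admissible} if $r\mid|S|$, $|S|\le n/D^3$, and each vertex outside $S$ owns at least $L$ edges of $R$ and has degree at least $2a$ in $F-S$. The next lemma is the main point.

\begin{lemma}\label{Lmain}
With probability at least $1-3e^{-n/D^2}$, either $F$ is not $D^{-1}$-sparse or
\[
\Phi(H_m-S)\ge\Phi_*e^{-\ell^6\kappa}\quad\text{for every admissible }S.
\]
\end{lemma}

Finally, call a vertex \emph{low} if its degree is less than $2a$. Let $B^m$ be the closure in $H_m$ of the set of low vertices, and consider the hypergraph formed by the edges meeting $B^m$. Let $c_m$ count the vertices of $B^m$ in those of its components that have a cycle.

\begin{lemma}\label{Lcycles}
For $D_0\ge D_+$ and $k\ge1$, the probability that $c_m\ge k$ for some $m\ge D_0N$ in range is at most $1/(kD_0)+o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{ThmB}(a) and~\ref{ThmC}]
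W.h.p.\ the conclusions of Lemmas~\ref{Lgeneric} and~\ref{Lmain} hold for all $m$ in range. Assume this, and fix such an $m$.

Let $S$ be as in Theorem~\ref{ThmC}, and let $B$ be the closure in $H_m$ of $S$ together with the weak vertices. By Lemma~\ref{Lsparse}(b), $|B|\le4n/D^6$. By Lemma~\ref{Lsparse}(a), some matching $M$ of $H_m-S$ covers $B\sm S$ with edges meeting $B$. Put $S'=S\cup V(M)$. A vertex outside $S'$ is not weak, so by \eqref{closed} its degree in $F-S'$ is at least $L-a\ge2a$. Hence $S'$ is admissible, and
\[
\Phi(H_m-S)\ge\Phi(H_m-S')\ge\Phi_*e^{-\ell^6\kappa}.
\]
With \eqref{Dhat} this gives \eqref{count}.

Now take $B=B^m$. Low vertices are weak, so
\begin{equation}\label{Bm}
|B^m|\le2n/D^7 .
\end{equation}
Let $\df$ be the least number of vertices of $B$ that a matching can leave uncovered, and let $M$ attain it using only edges that meet $B$. Form $S$ from $B\cup V(M)$ by adding fewer than $r$ vertices, so that $r\mid|S|$. Then $|S|\le n/D^6$, and by \eqref{closed} the minimum degree of $H_m-S$ is at least $2a-a-3r\ge13$. So \eqref{count} applies. Adding any perfect matching of $H_m-S$ to $M$ leaves fewer than $\df+r$ vertices uncovered. Therefore
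\begin{equation}\label{nu}
\nu(H_m)=\lfloor(n-\df)/r\rfloor ,
\end{equation}
and all these matchings are maximum. This proves Theorem~\ref{ThmC}.

Covering as much of $B$ as possible by a fractional matching is a linear program, which splits over the components formed by the edges meeting $B$. On a component without cycles it has an integral optimum, since the incidence matrix is then totally unimodular. So every fractional matching leaves total slack at least $\df-c_m$ on $B$, and $r\nu^*(H_m)\le n-\df+c_m$. With \eqref{nu} this gives
\[
\lfloor\nu^*(H_m)\rfloor-\nu(H_m)\le c_m .
\]
At $D=2\log n$ the minimum degree is w.h.p.\ at least $13$, so \eqref{count} with $S=\emptyset$ shows that $\nu=\nu^*=N$ from then on. Lemma~\ref{Lcycles} now gives Theorem~\ref{ThmB}(a).
\end{proof}

\noindent
\emph{Outline.} Section~\ref{Conc} lists the inequalities we quote. Section~\ref{Exp} finds a small set $U$ for which $H_m-U$ has nearly the expected number of perfect matchings, and shows that such a family uses the edges almost evenly. Section~\ref{Sparsity} proves Lemma~\ref{Lsparse}. Lemma~\ref{Lmain} is proved in Sections~\ref{Setup} and~\ref{Failures} by a procedure that covers the vertices of $U$, $r$ at a time, while keeping many perfect matchings on what is left. Section~\ref{Foundation} proves Lemmas~\ref{Lgeneric} and~\ref{Lcycles}, and Section~\ref{Below} proves Theorem~\ref{ThmB}(b).

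Two ideas are taken from Kahn's proof \cite{KahnA,KahnH}. One is to compare two orders of exposure, in order to pass from information about edges to information about arbitrary sets of vertices. The other is to handle a given vertex using its own edges, which are independent of what remains when it is deleted. In \cite{KahnH} the second device must work at every vertex, and this requires degrees of order $\log n$. Here it is allowed to fail, and failures are repaired using $F$. The combination of a weak second moment bound with concentration goes back to Frieze \cite{Frieze}, and our union bound over records is in the spirit of \cite{MT}.

\section{Concentration}\label{Conc}

The following bounds are standard; see \cite[Chapter 2]{JLR}. If $\xi$ is binomial or hypergeometric with mean $\mu$, and $0\le\theta\le1$, then
\begin{equation}\label{Chernoff}
\pr(\xi\ge(1+\theta)\mu)\le e^{-\theta^2\mu/3},\qquad \pr(\xi\le\mu/2)\le e^{-\mu/8}.
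\end{equation}
If $\xi$ is a function of $k$ independent variables, and changing any one of them changes $\xi$ by at most $1$, then
\begin{equation}\label{Azuma}
\pr(|\xi-\E\xi|\ge\lambda)\le2e^{-2\lambda^2/k}.
\end{equation}

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal} in the following form.

\begin{thm}\label{Tal}
Let $\mathcal A$ and $\mathcal B$ be events in a product of $m$ finite probability spaces, and let $\lambda>0$ satisfy $\pr(\mathcal A)\pr(\mathcal B)>e^{-\lambda^2/4}$. Then there is $x\in\mathcal A$ such that for every $p\in[0,\infty)^m$ some $y\in\mathcal B$ satisfies $\sum_{i:\,x_i\ne y_i}p_i\le\lambda\|p\|_2$.
\end{thm}

The last tool, needed only in Section~\ref{Below}, combines symmetrization with the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT}.

\begin{thm}\label{LT}
Let $A_1,\dots,A_m$ be i.i.d.\ on a finite set, let $\mathcal Y$ be a bounded family of real functions on that set, and let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs. Then
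\[
\E\sup_{y\in\mathcal Y}\Big|\sum_i\big(y(A_i)^+-\E y(A_i)^+\big)\Big|\le4\,\E\sup_{y\in\mathcal Y}\Big|\sum_i\epsilon_iy(A_i)\Big|.
\]
\end{thm}

\section{Expectations}\label{Exp}

Let $\pi(k)$ be the probability that $k$ given edges form a perfect matching of a given $rk$-set. With $x=k/N$, Stirling's formula gives
\begin{equation}\label{pi}
\pi(k)=\frac{(rk)!}{((n)_r)^k}\approx(x/e)^{xn}\lesssim\pi(N)e^{n-rk},\qquad
\Phi_*=\binom mN\pi(N)\approx e^{sN}.
\end{equation}

Put $\theta=D^{-1/10}$. Call an ordered pair $(M,M')$ of perfect matchings of $H_m-U$ \emph{close} if $|M\sm M'|\le(1-(1+\theta)/D)N$.

\begin{lemma}\label{Lpairs}
{\rm (a)} $\E\Phi(H_m)^2\le\Phi_*^2\exp[O(n/D^2)]$.

{\rm (b)} For any $U\sub V$, the expected number of close pairs in $H_m-U$ is at most $\Phi_*^2\exp[2|U|-ND^{-4/3}/5]$.
\end{lemma}

\begin{proof}
We may assume $|U|=ru$; put $N'=N-u$. The expected number of pairs with $|M\sm M'|=k$ is
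\[
\Psi_k(U)=\binom m{N'}\pi(N')\binom{N'}k\binom{m-N'}k\pi(k).
\]
We have $\binom m{N'}\le\binom mN$, $\binom{N'}k\le\binom Nk$ and $\binom{m-N'}k\le2^u\binom{m-N}k$. With \eqref{pi}, these give $\Psi_k(U)\lesssim e^{2|U|}\Psi_k(\emptyset)$, so it is enough to treat $U=\emptyset$.

Write $j=N-k=\alpha N$. By \eqref{pi},
\begin{equation}\label{ratio}
\frac{\Psi_k(\emptyset)}{\Phi_*^2}\approx h\,e^{n\psi},\qquad
h=\frac{\binom Nk\binom{m-N}k}{\binom mN},\qquad
\psi=\alpha+(1-\alpha)\log(1-\alpha)\le\alpha^2 .
\end{equation}
Here $h$ is the probability that a hypergeometric variable of mean $N/D$ equals $j$.

Suppose $\alpha\le21/D$. Then $e^{n\psi}\le\exp[441n/D^2]$ and $h\le1$. If also $\alpha\ge(1+\theta)/D$, then $h\le\exp[-ND^{-6/5}/3]$ by \eqref{Chernoff}, and so $he^{n\psi}\le\exp[-ND^{-4/3}/4]$.

Suppose instead that $\alpha>21/D$, so that $\alpha\hat D\ge e^3$. Since
\[
(m)_N=(m)_j(m-j)_k\ge(\hat DN)^j(m-N)_k,
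\]
we have $h\le\binom Nj(N!/k!)(\hat DN)^{-j}$. Hence $he^{n\psi}\lesssim e^{gN}$, where
\[
g=\alpha\log(1/\alpha)+(r-2)(1-\alpha)\log(1-\alpha)-\alpha s .
\]
Now use $\log(1/\alpha)\le(1-\alpha)\log(e/\alpha)$, $\log(1-\alpha)\le-\alpha$ and $r-2+s=\log(\hat D/e)$ to get
\[
g\le\alpha(1-\alpha)\log\frac{e^2}{\alpha\hat D}-\alpha^2s\le-\alpha(1-\alpha)-\alpha^2s\le-D^{-4/3}/4 .
\]
The last step uses the first term if $\alpha\le1/2$, and \eqref{s} otherwise. Summing over $k$ gives both parts.
\end{proof}

Let $\mP$ be the event that for each $U$ with $|U|\le\ell^7\kappa$ there are at most $\Phi_*^2e^{-3\ell^7\kappa}$ close pairs in $H_m-U$. It does not depend on the order of the edges. There are at most $e^{2\ell^8\kappa}$ such sets $U$, while $ND^{-4/3}=\kappa D^{1/6}/r$. So Lemma~\ref{Lpairs}(b) and Markov's inequality give
\begin{equation}\label{P}
\pr(\mP)\ge1-e^{-\kappa}.
\end{equation}

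\begin{lemma}\label{Leven}
Suppose $\mP$ holds, $t\le m$, $|U|\le\ell^7\kappa$ and $\Phi(H_t-U)\ge\Phi_*e^{-\ell^7\kappa}$. For $i\le m$, let $p_i$ be the fraction of perfect matchings of $H_t-U$ that use $A_i$. Then $\sum p_i^2\le n/D$, and $p_i\ge1/(2D)$ for all but $16\theta m$ indices $i$.
\end{lemma}

\begin{proof}
The sum $\sum p_i^2$ is the expected intersection size of two independent uniform perfect matchings of $H_t-U$. They form a close pair with probability at most $e^{-\ell^7\kappa}$, and otherwise share fewer than $(1+\theta)N/D$ edges. So $\sum p_i^2\le(1+2\theta)N/D$. Also $\sum p_i=N-|U|/r\ge(1-\theta)N$. Therefore
\[
\sum_{i\le m}(p_i-1/D)^2\le4\theta N/D=4\theta m/D^2 ,
\]
which gives the second assertion.
\end{proof}

We can now produce a starting point. Set $t_0=m-n/D$.

\begin{lemma}\label{Lstart}
With probability at least $1-e^{-n/D^2}$, every $S\sub V$ of size at most $n/D^3$ is contained in some $U_0$ with
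\[
|U_0|\le r\ell\kappa\quad\text{and}\quad\Phi(H_{t_0}-U_0)\ge\Phi_*e^{-3\ell^2\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of sequences $(A_1,\dots,A_m)$ for which this fails, and suppose $\pr(\mathcal B)>e^{-n/D^2}$. Let $\mathcal A$ be the set of sequences satisfying
\[
\Phi(H_m)\ge\Phi_*/2,\qquad \mP,\qquad \sum_{i>t_0}p_i\le2n/D^2,
\]
where the $p_i$ are as in Lemma~\ref{Leven} with $t=m$ and $U=\emptyset$. By the Paley--Zygmund inequality, Lemma~\ref{Lpairs}(a) and \eqref{P}, the first two conditions hold with probability at least $\exp[-O(n/D^2)]$. Given these, each $p_i$ has mean $1/D$ by symmetry, so the third holds with probability at least $1/2$.

Theorem~\ref{Tal} therefore applies with $\lambda=\sqrt{\ell n}/D$. It gives $H'\in\mathcal A$ and $H\in\mathcal B$ that differ on a set $J$ of indices for which the weights $p_i$ of $H'$ satisfy
\[
\sum_{i\in J}p_i\le\lambda\sqrt{n/D}=\sqrt\ell\,\kappa .
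\]

Fix $S$. Call an edge of $H'$ \emph{lost} if its index is in $J$, or its index exceeds $t_0$, or it meets $S$. On average a perfect matching of $H'$ has at most $\sqrt\ell\kappa+2n/D^2+|S|\le\ell\kappa/2$ lost edges, so at least $\Phi_*/4$ of them have at most $\ell\kappa$. The number of sets of at most $\ell\kappa$ edges is at most $(em/(\ell\kappa))^{\ell\kappa}\le e^{5\ell^2\kappa/2}$. Hence at least $\Phi_*e^{-3\ell^2\kappa}$ of these matchings have the same set of lost edges. Let $U_0$ be the union of those edges. Then $U_0\supseteq S$, and the other edges of each of these matchings form a perfect matching of $H_{t_0}-U_0$. As $S$ was arbitrary, this contradicts $H\in\mathcal B$.
\end{proof}

\section{Sparsity}\label{Sparsity}

Fix an $r$-graph $G$ and a set $B$ of vertices. A pair $(b,A)$ with $A\in G$ and $b\in A\cap B$ is \emph{crowded} if $A\sm\{b\}$ meets $B$, or meets another edge that meets $B$. A crowded pair stays crowded when $B$ grows. If $v$ is threatened by $B$, then $v$ is in at least $a$ crowded pairs with respect to $B\cup\{v\}$.

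\begin{lemma}\label{Lcrowded}
If $G$ is $\gamma$-sparse and $14|B|\le\gamma n$, there are at most $12|B|$ crowded pairs.
\end{lemma}

\begin{proof}
Otherwise choose $12|B|+1$ crowded pairs $(b,A)$, and for each a vertex of $A\sm\{b\}$ that shows it is crowded. Let $X$ consist of $B$ and these vertices, so $|X|\le14|B|$. Each vertex of $X\sm B$ lies in two edges meeting $B$, whence $\sigma(X)\ge2|X\sm B|$. Each chosen edge has $|A\cap X|\ge2$, so contributes at least $|A\cap B|/2$ to $\sigma(X)$, whence $\sigma(X)>6|B|$. Averaging these two bounds with weights $3/4$ and $1/4$ gives $\sigma(X)>\frac32|X|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lsparse}]
(a) We use induction on $|B|$. If $B\neq\emptyset$, some pair $(b,A)$ is not crowded. Take a matching that covers $B\sm\{b\}$ with edges meeting $B\sm\{b\}$. If it misses $b$, then it is disjoint from $A$, and we add $A$.

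(b) As long as $|B|\le2k$, Lemma~\ref{Lcrowded} bounds the number of non-seeds by $12|B|/a\le24k/a<k$. So $|B|$ never reaches $2k$, and the bound holds throughout.
\end{proof}

\section{Proof of Lemma~\ref{Lmain}: setting up}\label{Setup}

Assume that $F$ is $D^{-1}$-sparse and that the conclusion of Lemma~\ref{Lstart} holds. Let $S$ be admissible and let $U_0$ be as in that lemma. Put
\[
Q=3\ell^2\kappa,\qquad t_j=t_0+jL(r-1)\quad(0\le j\le Q),
\]
so that $|U_0|\le Q$ and $4Ln<t_0<t_Q\le m$. In this section and the next, closures and $\Gamma$ refer to $F-S$.

We maintain sets $B$, $K$ and $U$, initially $\emptyset$, $S$ and $U_0$. Their values at the start of step $j$ (for $j=0,1,\dots$) are $B_j,K_j,U_j$, and they will satisfy:
\begin{itemize}
\item[(I1)] $S\sub K_j\sub U_j$, and $K_j\sm S$ is the vertex set of a matching in $F\cup R$;
\item[(I2)] $B_j$ is closed and $B_j\sub K_j\sm S\sub\Gamma(B_j)$;
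\item[(I3)] $|U_j|\le\ell^6\kappa$ and $\Phi(H_{t_j}-U_j)\ge\Phi_*e^{-\ell^6\kappa}$.
\end{itemize}
The vertices of $U\sm K$ are \emph{holes}. By (I1) and (I3) their number is a multiple of $r$. If there are none we stop, and then (I1) and (I3) give the bound on $\Phi(H_m-S)$ claimed in Lemma~\ref{Lmain}. We also stop after $Q$ steps.

Call $W\sub V$ \emph{good for step $j$} if $|W|=r(r-1)$, $W\cap U_j=\emptyset$ and
\begin{equation}\label{good}
\Phi\big(H_{t_{j+1}}-(U_j\cup W)\big)\ge(2D)^{-(r-1)}\Phi(H_{t_j}-U_j).
\end{equation}
Step $j$ has three parts.

\medskip\noindent
(i) \emph{Test.} Let $x_1,\dots,x_r$ be the $r$ smallest holes; these vertices are \emph{tested}. For $1\le i\le L$, \emph{trial} $i$ consists of the $i$th edge of $R$ owned by each of $x_1,\dots,x_r$. Let $W_i$ be the union of these $r$ edges with their owners removed.

If some $W_i$ is good, the step \emph{succeeds}. The edges of the first such trial are disjoint and avoid $K$. Add their $r^2$ vertices to $K$, to $U$, and (as seeds) to $B$. Otherwise the step \emph{fails}, and we add $x_1,\dots,x_r$ to $B$ as seeds.

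\medskip\noindent
(ii) \emph{Cover.} Replace $B$ by its closure. Choose a matching $M$ of $F-K$ that covers $B\sm K$ with edges meeting $B\sm K$, using a fixed rule that depends only on $F$, $B$ and $K$. Add $V(M)$ to $K$.

\medskip\noindent
(iii) \emph{Evict.} While $K\not\sub U$, let $u$ be the smallest vertex of $K\sm U$. Among the edges containing $u$, take the first that lies in the most perfect matchings of $H_{t_{j+1}}-U$, and add its vertices to $U$. This edge is \emph{evicted}. Note that the evicted edges are pairwise disjoint.

\medskip
We check that this can be carried out and preserves (I1)--(I3). In the first $q$ steps there are at most $r^2q$ seeds, and $28r^2Q\le n/D$. So by Lemma~\ref{Lsparse}(b), at most $q/r^2$ non-seeds have been added to $B$, and $14|B|\le n/D$. In (ii), a vertex of $B\sm K$ has degree at least $2a-a-3r^2\ge13$ in $F-K$. This follows from admissibility, from \eqref{closed} and (I2), and from the fact that (i) adds at most $r^2$ vertices to $K$. Thus $M$ exists by Lemma~\ref{Lsparse}(a), and (I1) and (I2) are preserved.

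Suppose $f$ of the first $q$ steps fail. Each edge chosen in (ii) covers a new non-seed or a vertex tested in a failed step, so there are at most $q/r^2+rf$ such edges. Consequently
\begin{equation}\label{evict}
\text{the number of evictions is at most }q/r+r^2f\le2r^2Q .
\end{equation}
In particular $|U|\le Q+r^2Q+2r^3Q=O(\ell^5\kappa)$.

A success divides the number of perfect matchings by at most $(2D)^{r-1}$, and an eviction at $u$ divides it by at most the degree of $u$ in $H_m$. The vertices $u$ are distinct, so for $k\le 2r^2Q$ evictions the product of these degrees is at most $(Dn/k)^k\le e^{5r^2\ell Q}$. The total loss, including that in Lemma~\ref{Lstart}, is thus $\exp[O(\ell^5\kappa)]$. This proves (I3).

Finally, each step puts its $r$ tested vertices into $K$, and new holes come only from evictions. By \eqref{evict}, the number of holes after $q$ steps is at most
\[
|U_0|-rq+q+r^3f\le Q-2q+r^3f .
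\]
Hence
\begin{equation}\label{long}
\text{if the procedure runs for $Q$ steps, then at least $Q/r^3$ of them fail.}
\end{equation}
In view of \eqref{P} and Lemma~\ref{Lstart}, Lemma~\ref{Lmain} will follow from
\begin{equation}\label{goal}
\pr(\text{$\mP$ holds and, for some $S$, the procedure runs for $Q$ steps})\le e^{-Q}.
\end{equation}

\section{Proof of Lemma~\ref{Lmain}: failures}\label{Failures}

Call a failed step \emph{stiff} if fewer than half of the $r(r-1)$-subsets of $V$ are good for it, and \emph{unlucky} otherwise. The \emph{record} of a run of $Q$ steps consists of:
\begin{itemize}
\item the sets $S$ and $U_0$;
\item the unordered set $I$ of indices of the evicted edges;
\item for each step, the number of the trial used, or the mark ``stiff'' or ``unlucky''.
\end{itemize}
Since $|S|,|U_0|\le Q$ and $|I|\le2r^2Q$, the number of possible records is $\exp[O(\ell^3Q)]$. By \eqref{long}, one of the two marks occurs at least $Q/(2r^3)$ times. We will show that for a fixed record in which one of the marks occurs $f\ge Q/(2r^3)$ times,
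\begin{equation}\label{onerecord}
\pr(\text{$\mP$ holds and this is the record of a run})\le2e^{-fL/50}.
\end{equation}
As $fL\ge\ell^5Q/16$, a union bound then gives \eqref{goal}.

Fix the record. Expose $F$, the owners of the edges of $R$, and the edges indexed by $I$. Now \emph{replay} the procedure, taking the outcome of each test from the record. When the record names a successful trial, expose its $r$ edges. When an eviction at $u$ is needed, use the edge indexed by $I$ that contains $u$. If the record is that of a run, the replay reproduces that run. We may therefore assume that $S$ is admissible, that the edges indexed by $I$ are disjoint, and that the replay completes $Q$ steps with $|U_j|\le\ell^6\kappa$ throughout. All of this is decided by the exposed data.

Condition on these data. The sets $U_0\sub U_1\sub\cdots$ and the tested vertices are now fixed. Each edge exposed was selected using only earlier exposures, so the unexposed edges are still independent. Those outside $R$ are uniform, and those in $R$ are uniform subject to containing their owners.

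\begin{proof}[Proof of \eqref{onerecord} for unlucky steps]
For each step $j$ marked unlucky, let $\mathcal E_j$ be the event that at least half of the $r(r-1)$-sets are good for step $j$ but no $W_i$ is. Let $\mathcal L_j$ be the family of unexposed edges in its trials. A vertex is tested at most once, so the families $\mathcal L_j$ are disjoint, and the only exposed edges in these trials are indexed by $I$. Each vertex owns at most one such edge, so at least $L-r$ trials of step $j$ are entirely unexposed.

Which sets are good for step $j$ depends only on the edges avoiding $U_j$. It therefore does not depend on $\mathcal L_{j'}$ for any $j'\le j$, since those edges have their owners in $U_j$. For an unexposed trial, the law of $W_i$ is within $o(1)$ in total variation of that of a uniform $r(r-1)$-set. So, given everything except $\mathcal L_j$, the event $\mathcal E_j$ has probability at most $(2/3)^{L-r}$. Moreover $\mathcal E_j$ does not depend on $\mathcal L_{j'}$ for $j'<j$. Integrating out the families $\mathcal L_j$ in increasing order of $j$ gives
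\[
\pr\Big(\bigcap_j\mathcal E_j\Big)\le(2/3)^{f(L-r)}\le e^{-fL/50}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{onerecord} for stiff steps]
Expose the rest of $R$ as well, so that the unexposed edges are i.i.d.\ and uniform. For each step $j$ marked stiff, split $(t_j,t_{j+1}]$ into $L$ \emph{blocks} of $r-1$ consecutive indices, and discard the blocks that meet $I$. Since $|I|\le2r^2Q\le fL/2$, there remain $b\ge fL/2$ blocks.

Consider a block $(t,t']$ belonging to step $j$. Let $\mathcal W_t$ be the family of $r(r-1)$-sets $W$ that avoid $U_j$ and satisfy
\[
\Phi\big(H_t-(U_j\cup W)\big)\ge(2D)^{-(r-1)}\Phi(H_t-U_j).
\]
Since $t_j\le t\le t_{j+1}$, every member of $\mathcal W_t$ is good for step $j$. Call the block \emph{useful} if $A_{t+1}\cup\dots\cup A_{t'}\in\mathcal W_t$. Say the block is of
\begin{itemize}
\item \emph{type 1} if it is useful and $\mathcal W_t$ contains fewer than half of the $r(r-1)$-sets;
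\item \emph{type 2} if it is not useful, $\mP$ holds, and $\Phi(H_{t'}-U_j)\ge\Phi_*e^{-\ell^6\kappa}$.
\end{itemize}
On the event in \eqref{onerecord}, stiffness and (I3) show that each of the $b$ blocks has one of these types. We bound the number of type 1 blocks by exposing the edges forwards, and the number of type 2 blocks by exposing them backwards.

\emph{Forwards.} The edges $A_1,\dots,A_t$ determine $\mathcal W_t$, and determine which earlier blocks are of type 1. Given these edges, the union of the block, if it has size $r(r-1)$, is a uniform set of that size. So the block is of type 1 with conditional probability at most $1/2$. By comparison with a binomial variable and \eqref{Chernoff}, the probability that at least $3b/4$ blocks are of type 1 is at most $e^{-b/24}$.

\emph{Backwards.} Condition on the edges after $t'$, and on the \emph{multiset} of unexposed edges with index at most $t'$. This determines $\mP$ and $\Phi(H_{t'}-U_j)$, and determines which later blocks are of type 2. Suppose $\mP$ holds and $\Phi(H_{t'}-U_j)\ge\Phi_*e^{-\ell^6\kappa}$. The edges $A_{t+1},\dots,A_{t'}$ are successive uniform draws from the multiset without replacement, each from at least $m/2$ candidates. Apply Lemma~\ref{Leven} to $H_{t'}$ with the sets $U_j$, $U_j\cup A_{t+1}$, and so on. Except with probability $32r\theta$, each $A_{t+i}$ lies in at least a $1/(2D)$ fraction of the perfect matchings of
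\[
H_{t'}-(U_j\cup A_{t+1}\cup\dots\cup A_{t+i-1}).
\]
(The hypotheses of the lemma persist, since we delete at most $r^2$ further vertices and lose a factor of at most $(2D)^r$.) In that case the edges of the block are disjoint from each other and from $U_j$, and their union $W$ satisfies
\[
\Phi\big(H_t-(U_j\cup W)\big)=\Phi\big(H_{t'}-(U_j\cup W)\big)\ge(2D)^{-(r-1)}\Phi(H_{t'}-U_j).
\]
The equality holds because every edge of the block meets $W$. Since $H_t\sub H_{t'}$, the block is then useful. Thus it is of type 2 with conditional probability at most $32r\theta$, and the probability that at least $b/4$ blocks are of type 2 is at most $2^b(32r\theta)^{b/4}\le e^{-b}$.

Adding the two bounds gives $2e^{-b/24}\le2e^{-fL/50}$.
\end{proof}

This completes the proof of Lemma~\ref{Lmain}.

\section{Foundation}\label{Foundation}

It remains to prove the two lemmas that describe the local structure of $H_m$.

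\begin{proof}[Proof of Lemma~\ref{Lgeneric}]
Let $100\le d\le4\log n$, and consider $H_{dN}$. Fix $X$ of size $x=pn$, where $0<p\le(rd)^{-4}$, and put $z=1/(rdp)\ge1$. For a uniform $r$-set $A$,
\[
\E z^{(|A\cap X|-1)^+}\le1+\sum_{i\ge2}\frac{(rp)^iz^{i-1}}{i!}\le1+(rp)^2z .
\]
Hence $\E z^{\sigma(X)}\le e^x$, and $\pr(\sigma(X)>3x/2)\le e^x(rdp)^{3x/2}$. Summing over $X$, the probability that $H_{dN}$ is not $(rd)^{-4}$-sparse is at most
\[
\sum_{1\le x\le n(rd)^{-4}}\big[e^2(rd)^{3/2}(x/n)^{1/2}\big]^x=O(n^{-1/3}).
\]
Here we used that the bracket is always at most $1/2$, and is at most $n^{-1/3}$ for $x\le\log^2n$. Letting $d$ run over powers of $2$, we find that w.h.p.\ every $H_t$ of average degree $d\in[100,2\log n]$ is $(2rd)^{-4}$-sparse. This covers both $H_m$, for which $d=D$, and $F$, for which $d=2rL$.

By \eqref{Chernoff}, a vertex is weak with probability at most $2e^{-L/4}\le D^{-7}/2$. Applying \eqref{Azuma} to the $4Ln$ owners, more than $n/D^7$ vertices are weak with probability at most $2\exp[-n/D^{15}]$. The sum of these bounds over $m$ is $o(1)$.
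\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lcycles}]
Let $d$ run over the numbers $2^hD_0\le2\log n$, with $h\ge0$ an integer. A \emph{$d$-witness} is a set $J$ of at most $dN/2$ edges of $H_{2dN}$ that is connected and has a cycle, and for which at least $|J|/24$ vertices of $V(J)$ are low in $H_{dN}$. Let $Y$ be the sum of $r|J|$ over all $d$ and all $d$-witnesses $J$.

We claim that if the conclusion of Lemma~\ref{Lgeneric} holds, then $c_m\le Y$ for all $m\ge D_0N$ in range. Choose $d$ with $d\le D<2d$. Consider a component counted in $c_m$, and let $B'$ be its set of vertices in $B^m$. For $b\in B'$, a pair $(b,A)$ is crowded with respect to $B'$ exactly when it is crowded with respect to $B^m$. Let $J$ be the set of edges in these crowded pairs. By \eqref{Bm} and Lemma~\ref{Lcrowded}, there are at most $12|B'|$ such pairs, so $|J|\le12|B'|\le dN/2$.

Any other edge of the component has just one vertex in $B'$, and its remaining vertices lie in no other edge of the component. So $J$ is connected, has a cycle, and covers $B'$. A vertex of $B'$ that is not low was threatened when it was added, so is in at least $a$ crowded pairs. Therefore at least $|B'|/2\ge|J|/24$ vertices of $B'$ are low in $H_m$, and hence in $H_{dN}$. Thus $J$ is a $d$-witness with $|B'|\le r|J|$. Different components give different witnesses, and the claim follows.

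To estimate $\E Y$, order each edge at random, so that $j$ edges have $rj$ positions. If these edges are connected and have a cycle, they cover at most $(r-1)j$ vertices. There are then $j-1$ equalities between positions that join the edges along a spanning tree, and one more equality not implied by these. Such a system of equalities holds with probability at most $(n-r)^{-j}$. So the expected number of connected $j$-sets of edges with a cycle in $H_{2dN}$ is at most
\[
\binom{2dN}jj^{j-2}r^{2(j-1)}(rj)^2(n-r)^{-j}\le(6rd)^j .
\]
Given such a set $J$, there are at most $2^{rj}$ ways to choose $i=\lceil j/24\rceil$ of its vertices. The number of other edges of $H_{dN}$ meeting these vertices is binomial, with mean at least $di/(2r)\ge4ai$. By \eqref{Chernoff}, the chosen vertices are all low with probability at most $e^{-di/(16r)}$. The expected number of $d$-witnesses with $j$ edges is therefore at most
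\[
\big[6rd\,2^re^{-d/(384r)}\big]^j\le e^{-j\sqrt d},
\]
since $d$ is large and $r\le2\log d$. Hence $\E Y\le\sum_d\sum_{j\ge1}rje^{-j\sqrt d}\le1/D_0$, and Markov's inequality finishes the proof.
\end{proof}

\section{Below the transition}\label{Below}

Here we prove Theorem~\ref{ThmB}(b). Thus $r$ is large and $D$ is fixed, with $r^4\le D\le D_-$. We show that w.h.p.
\begin{equation}\label{twobounds}
\nu(H_m)\le(1-3D^{-2})N\qquad\text{and}\qquad\nu^*(H_m)\ge(1-2D^{-2})N .
\end{equation}

Put $u=3D^{-2}$ and $k=(1-u)N$. The estimates \eqref{Dhat} and \eqref{pi} remain valid, so the expected number of matchings of size $k$ is
\[
\binom mk\binom n{un}\pi(k)\lesssim\Phi_*(e^2/u)^{un}\lesssim\exp\big[N\big(s+9rD^{-2}\log D\big)\big].
\]
If $D\le e^{r-1}/2$, then $s\le-\log2$. Otherwise \eqref{Dhat} gives $s\le\hat De^{1-r}-1\le-e^{-4r/3}$, while $9rD^{-2}\log D=O(r^2e^{-2r})$. In both cases the exponent is a negative multiple of $N$, which gives the first bound in \eqref{twobounds}.

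For the second, suppose $\nu^*(H_m)<(1-D^{-2})N$. By linear programming duality there is $w:V\to[0,1]$ with total weight less than $(1-D^{-2})N$ and weight at least $1$ on each edge. Put $y_v=1-rw_v$ and $y(A)=\sum_{v\in A}y_v$. Then $y(A_i)\le0$ for all $i\le m$, and $\sum_vy_v>n/D^2$. After scaling down, we may assume that $y$ belongs to
\[
\mathcal Y=\Big\{y:\ \|y\|_\infty\le r,\ \ \|y\|_1=n/D^2,\ \ \sum_vy_v\ge0\Big\}.
\]

Fix any $y\in\mathcal Y$, let $\bar y$ be its average, and let $Z$ be the sum of its values at $r$ independent uniform vertices. Then $\E|Z|\ge\E Z=r\bar y\ge0$. Conditioning on the first vertex and using Jensen's inequality gives $\E|Z|\ge D^{-2}-(r-1)\bar y$. Hence $\E Z^+\ge\E|Z|/2\ge D^{-2}/4$, and so $\E y(A_i)^+\ge D^{-2}/5$ for large $n$, uniformly in $y$. Our supposition therefore implies that the supremum on the left side of Theorem~\ref{LT} is at least $m/(5D^2)=n/(5rD)$.

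On the right side of that theorem, $\sum_i\epsilon_iy(A_i)=\sum_vy_v\xi_v$, where $\xi_v=\sum_{i:\,v\in A_i}\epsilon_i$. The degree of $v$ is binomial with mean $D$, so Khintchine's inequality gives $\E\xi_v^{18}=O(D^9)$. Splitting according to whether $|\xi_v|\le D^{2/3}$, we get
\[
\E\sup_{y\in\mathcal Y}\Big|\sum_vy_v\xi_v\Big|\le D^{2/3}\cdot\frac n{D^2}+rn\cdot\frac{O(D^9)}{D^{34/3}}=O(nD^{-4/3}).
\]
By Theorem~\ref{LT} and Markov's inequality,
\[
\pr\big(\nu^*(H_m)<(1-D^{-2})N\big)=O(rD^{-1/3})\le1/2 .
\]
Changing one edge changes $\nu^*$ by at most $1$, so by \eqref{Azuma} it is w.h.p.\ within $o(n)$ of its median. This gives the second bound in \eqref{twobounds}. \qed

\end{document}
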